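\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\linf}[1]{\Lambda_{\infty}^{#1}}
\newcommand{\bs}{\to_\beta^*}
\newcommand{\bi}{\to_\beta^\infty}
\newcommand{\lm}{\rightsquigarrow}
\newcommand{\rt}{\vartriangleright}
\newcommand{\tr}{\twoheadrightarrow}
\newcommand{\cw}[1]{\mathrel{\widehat{#1}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ap}[1]{\langle #1\rangle}
\newcommand{\bu}{{\bullet}}
\newcommand{\lb}{\lambda\bu}
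\newcommand{\nf}{\operatorname{nf}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\LLT}{\mathrm{LLT}}
\newcommand{\BeT}{\mathrm{BeT}}
\newcommand{\cut}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\tb}{\texorpdfstring{$\beta$}{beta}}
\newcommand{\tl}{\texorpdfstring{$\lambda$}{lambda}}

\begin{document}

\title[Exact simulation of infinitary \tb-reduction]
{Exact finitary simulation of infinitary \tb-reduction via Taylor expansion, and Berarducci trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lambda-calculus, infinitary rewriting, Taylor expansion, conservativity, Berarducci trees}

\begin{abstract}
Cerda and Vaux Auclair proved that the infinitary $\beta$-reduction of $\linf{001}$ is simulated by the reduction of Taylor expansions. The converse is known to fail, and the simulation has been extended to $\linf{101}$ but not to the full calculus $\linf{111}$. We determine exactly what is simulated: the expansion of $M$ reduces to that of $N$ if and only if $N$ is a limit of finite reducts of $M$. This holds with or without coefficients, for the ordinary resource calculus on $\linf{001}$, and for a small extension of it on all infinite terms.

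We then give the same expansion a second finite, confluent and terminating dynamics, which uses clock ticks and one rule with a negative sign. It captures exactly the strongly convergent reduction of $\linf{111}$, and it satisfies a Commutation theorem for Berarducci trees, once the ticks are erased from the normal form. A Baire category argument shows that some such final step is unavoidable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Girard's \emph{quantitative semantics} reads a $\lambda$-term as a power series, whose monomials record how many times each argument is used \cite{Gir88}. Ehrhard and Regnier turned this reading into a syntactic operation. Their \emph{Taylor expansion} sends a term $M$ to an infinite linear combination $\T(M)$ of terms of the \emph{resource calculus}, where nothing is copied or discarded and every reduction terminates. Their Commutation theorem says that normalising $\T(M)$ summand by summand produces the expansion of the B\"ohm tree of $M$ \cite{ER06,ER08}. Questions about infinite computations can thus be settled by induction on finite objects \cite{BM20}. Vaux refined the theorem from normalisation to reduction, by simulating each $\beta$-step on the expansion \cite{Vau19}.

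The \emph{infinitary} $\lambda$-calculi treat infinite computations directly, by admitting infinite terms and reductions \cite{KKSV97,Ber96}. There are eight variants $\linf{abc}$, according to which infinite branches are allowed. The normal forms of $\linf{001}$, $\linf{101}$ and $\linf{111}$ are the B\"ohm, L\'evy-Longo and Berarducci trees respectively, and $\linf{111}$ contains all the other variants.

\medskip

Cerda and Vaux Auclair connected the two subjects. They proved that, for $M,N\in\linf{001}$ and with boolean coefficients,
\begin{equation}\label{eq:source}
M\bi N \quad\Longrightarrow\quad \T(M)\text{ reduces to }\T(N)
\end{equation}
\cite[Thm.~4.21]{CV23}. They asked about coefficients, about the converse, and about the calculi $\linf{101}$ and $\linf{111}$. Since then, \eqref{eq:source} has been proved with coefficients \cite{Cer24,CV25}. Its converse holds for finite terms, but is refuted in general by a term called the Accordion; it is restored in $\linf{001}$ if the summands are required to reduce \emph{uniformly} \cite{CV25}. Cerda has extended the simulation and the Commutation theorem to $\linf{101}$, and has argued that a linear approximation of the usual kind can go no further \cite{Cer25}.

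To our knowledge, two problems were left open. The first is to say which relation on $\lambda$-terms the unrestricted reduction of Taylor expansions does describe. The second is to find any Taylor approximation for $\linf{111}$. We solve both.

\subsection*{Contributions and structure of the paper}

In Section~\ref{sec:linf} we recall the infinitary calculi, and we write $M\lm N$ when $N$ is a limit of finite reducts of $M$. This relation is strictly larger than $\bi$. In Section~\ref{sec:taylor} we define expansions $\T^{ab}$ for $a,b\in\{0,1\}$, of which $\T^{00}$ is the usual one. We give them two reductions: a \emph{plain} one $\tr_r$, which is the usual one on $\T^{00}$, and a \emph{clocked} one $\tr_c$. The results are the following.
\begin{enumerate}
\item In Section~\ref{sec:simul} we prove that, for all $M\in\linf{111}$ and $N\in\linf{ab1}$,
\[ M\lm N \quad\Longleftrightarrow\quad \T^{ab}(M)\tr_r\T^{ab}(N), \]
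with or without coefficients (Theorem~\ref{thm:main}). For $a=b=0$ this weakens the hypothesis of \eqref{eq:source} as far as possible. For $a=b=1$ it covers all eight calculi. Section~\ref{sec:norm} extends the characterisation to terms containing $\bot$ (Theorem~\ref{thm:bot}).
\item In Section~\ref{sec:clock} we prove that, for all $M,N\in\linf{111}$, we have $M\bi N$ if and only if $\T^{11}(M)\tr_c\T^{11}(N')$ for some decoration $N'$ of $N$ by ticks (Theorem~\ref{thm:strong}). No uniformity is required.
\item Erasing the ticks from the clocked normal form of $\T^{11}(M)$ gives the expansion of the Berarducci tree of $M$ (Theorem~\ref{thm:ber}). The stronger statement, in which a single summation of normal forms gives this expansion, is false for every expansion that depends continuously on the term (Theorem~\ref{thm:nogo}).
\end{enumerate}

Several ingredients come from earlier work. An approximant for ``an abstraction with unknown body'' was proposed in \cite{CV23} and developed in \cite{Cer25}. Our way of reading back a $\beta$-reduction is a variant of the \emph{mashup} technique \cite{KV23,CV25}, arranged like the inductive proof of standardisation in \cite{Kas00}. The observation that superfluous approximants of an unsolvable term can be reduced to $0$ underlies the Accordion \cite{CV25}. Ticks come from the clocked trees and the clocked $\lambda$-calculus of \cite{EHK10,EHKP17}. Topological closures of rewriting relations were studied, for first-order terms, by Kahrs \cite{Kah13}.

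\section{The infinitary \tl-calculus}\label{sec:linf}

\subsection{Terms}

\begin{defi}[infinitary terms]
The set $\linf{111}$ of \emph{terms} consists of the finite or infinite trees built from variables $x$, abstractions $\lambda x.M$ and applications $(M)N$. As in \cite{CV25}, terms have finitely many free variables and are taken up to $\alpha$-equivalence.

Let $a,b,c\in\{0,1\}$. Give weight $a$ to the edge from an abstraction to its body, and weights $b$ and $c$ to the edges from an application to its function and its argument. The \emph{$abc$-depth} of a node is the weight of the path leading to it, and its \emph{depth} is its $111$-depth. A term belongs to $\linf{abc}$ if each of its infinite branches has infinite weight.
\end{defi}

We write $M=_dN$ if $M$ and $N$ have the same nodes at depth less than $d$, bound variables being compared by their de Bruijn indices. These relations define the topology on terms. By K\"onig's lemma, a term of $\linf{abc}$ has finitely many nodes of $abc$-depth less than $d$. Hence the metric that \cite{KKSV97} puts on $\linf{abc}$ induces this same topology.

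Two more constructors will be useful: a constant $\bot$, and a unary symbol $\tau$ called a \emph{tick}. Trees that may contain both are \emph{clocked terms}, and those without ticks are \emph{$\lambda\bot$-terms}. A \emph{decoration} of a term is obtained by inserting finitely many ticks above each node. We write $\varepsilon$ for the erasure of ticks.

\begin{nota}
For a relation $\Rr$, we write $M\cw{\Rr}N$ if $M$ and $N$ have the same root (the same symbol, if it is a leaf) and their corresponding immediate subterms are related by $\Rr$.
\end{nota}

\subsection{Infinitary reduction and limit reduction}

A step $\to_\beta$ contracts one redex $(\lambda x.P)Q$ into $P[Q/x]$, and $\bs$ denotes finitely many steps.

\begin{defi}[infinitary reduction]
The relation $\bi$ is the largest one such that $M\bi N$ implies $M\bs M'\cw{\bi}N$ for some $M'$.
\end{defi}

This is the coinductive presentation of strongly convergent reduction \cite{EP13}. A derivation of $M\bi N$ has the shape of $N$, so on $\linf{001}$ it is exactly the relation of \cite{CV23}. We use its restriction to $\linf{abc}$ as the infinitary reduction of that calculus.

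\begin{defi}[limit reduction]
We write $M\lm N$ if for every $d$ there is a term $N'$ such that $M\bs N'=_dN$.
\end{defi}

An induction on $d$ shows that $M\bi N$ implies $M\lm N$. In a limit reduction, the reductions for different $d$ need not extend each other, and the depth of their steps is unconstrained.

\begin{exa}
Let $K=\lambda x.\lambda z.x$, $F_0=y$, $F_{k+1}=(f)F_k$ and $F_\infty=(f)F_\infty$. Define terms of $\linf{001}$ by
\[ M_k=((K)M_{k+1})F_k, \qquad N=((K)N)F_\infty. \]
Then $M_k\bs M_{k+1}$ and $M_k$ tends to $N$, so $M_0\lm N$. Every finite reduct of $M_0$ is an application whose argument is one of the normal terms $F_k$ with $k$ finite. So $M_0\bi N$ fails.
\end{exa}

\subsection{Root steps}

It is convenient to group weak head steps so that each group ends at the root.

\begin{defi}[root step]
The relation $\rt$ is the least one such that $(P)Q\rt R[Q/x]$ whenever $P\rt^*\lambda x.R$. A term is \emph{mute} if it starts an infinite sequence of root steps.
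\end{defi}

Three facts follow by induction on this definition. The relation $\rt$ is a partial function. If $M\rt M'$ then $M\bs M'$, by a reduction whose last step is at the root. Finally, $M\rt M'$ implies $M[Q/x]\rt M'[Q/x]$. The standard example of a mute term is $\Omega=(\lambda x.(x)x)\lambda x.(x)x$.

\section{The Taylor expansion of \tl-terms}\label{sec:taylor}

An ordinary resource term can stop exploring a $\lambda$-term only at an argument, by using an empty multiset. To approximate all of $\linf{111}$, we also allow it to stop at the body of an abstraction and at the function of an application. The symbol $\bu$ marks these places.

\subsection{Two resource calculi}

\begin{defi}[resource terms]
\emph{Resource terms} are defined inductively, up to $\alpha$-equivalence, by
\[ s,t \ \Coloneqq\ x \ \mid\ \lambda x.s \ \mid\ \lb \ \mid\ \ap{s}\bar t \ \mid\ \ap{\bu}\bar t \ \mid\ \tau s, \]
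where the \emph{monomial} $\bar t=[t_1,\dots,t_n]$ is a finite multiset. The empty monomial is written $1$. A resource term is \emph{plain} if it has no tick, and \emph{affine} if each of its monomials has at most one element. Its \emph{size} $|s|$ is its number of variable, abstraction, application and tick nodes.
\end{defi}

The symbol $\bu$ is not itself a term. A \emph{finite sum} is a finite multiset of resource terms, each carrying a sign. Opposite summands are not cancelled during reduction, but only when the sum is read as a linear combination. The constructors extend to sums by multilinearity.

If $x$ has exactly $n$ free occurrences in $s$, then $s\ap{[t_1,\dots,t_n]/x}$ is the sum of the $n!$ terms obtained by matching the $t_i$ bijectively with these occurrences. Otherwise it is the empty sum $0$.

\begin{defi}[resource reductions]
The \emph{plain reduction} $\to_r$ acts on sums of plain terms with positive signs. Its rules are
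\[ \ap{\lambda x.s}\bar t\to_r s\ap{\bar t/x}, \qquad \ap{\lb}\bar t\to_r0, \qquad \ap{\bu}\bar t\to_r0. \]
The \emph{clocked reduction} $\to_c$ acts on all finite sums. Its rules are, for $k\geq0$,
\[ \ap{\tau^k\lambda x.s}\bar t\to_c\tau\bigl(s\ap{\bar t/x}\bigr), \qquad \ap{\tau^k\lb}\bar t\to_c-\ap{\bu}\bar t. \]
In both cases a step contracts one redex, at any position of one summand. For $\xi\in\{r,c\}$, a \emph{$\xi$-descendant} of $s$ is a term occurring, with either sign, in some $S$ such that $s\to_\xi^*S$.
\end{defi}

On terms without $\bu$, the plain reduction is that of the ordinary resource calculus.

\begin{lem}[termination and confluence]\label{lem:sn}
A step replaces a term with strictly smaller terms having the same free variables. Both reductions are terminating and confluent.
\end{lem}

\begin{proof}
The first claim is read off the rules. Termination follows, using the multiset order on sizes.

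By Newman's lemma it remains to consider two distinct redexes of one term. The summands of a contractum are indexed by \emph{choices}: one for each bijection in a substitution, none for a rule with right-hand side $0$, and one for the signed rule. Distinct redexes do not overlap, and each summand of a contractum uses every subterm of the body and of the monomial exactly once. Contracting one redex therefore leaves exactly one copy of the other in each summand, with the same set of choices. Contracting these copies gives, in either order, the same sum indexed by pairs of choices.
\end{proof}

We write $\nf_\xi(s)$ for the normal form of $s$. The plain reduction has no signs, so if $\nf_r(s)=0$ then every $r$-descendant of $s$, and every plain term containing $s$, reduces to $0$.

\subsection{The Taylor expansion}

We now use infinite linear combinations $\Ss$ with rational coefficients. We write $\Ss_t$ for the coefficient of $t$, and we set $\Ss^!=\sum_{n\geq0}\frac1{n!}[\Ss,\dots,\Ss]$, with $n$ copies of $\Ss$ in the $n$-th summand.

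\begin{defi}[Taylor expansion]
Let $a,b\in\{0,1\}$. The expansion $\T=\T^{ab}$ of clocked terms is defined by
\begin{gather*}
\T(x)=x, \qquad \T(\bot)=0, \qquad \T(\tau M)=\tau\T(M), \qquad \T(\lambda x.M)=\lambda x.\T(M)+a\,\lb,\\
\T((M)N)=\ap{\T(M)}\T(N)^!+b\,\ap{\bu}\T(N)^!.
\end{gather*}
These equations determine $\T(M)_s$ by induction on $s$. If $\T(M)_s\neq0$, we call $s$ an \emph{approximant} of $M$ and write $s\ltimes M$, or $s\ltimes^{ab}M$.
\end{defi}

By induction on $s$, the coefficient of an approximant $s$ is positive and depends only on $s$. Moreover, whether $s\ltimes M$ depends only on the nodes of $M$ at depth less than $|s|$. The expansion $\T^{00}$ is that of Ehrhard and Regnier, and $\T^{10}$ is the lazy expansion of \cite{Cer25} up to notation. Unless stated otherwise, $a$ and $b$ are fixed and arbitrary.

\begin{nota}\label{nota:cut}
For $N\in\linf{ab1}$ and $d\geq1$, let $\cut Nd$ be the affine approximant that keeps exactly the nodes of $ab1$-depth less than $d$. There are finitely many such nodes. Every edge that is cut has weight $1$, so the cut can be written with $\lb$, $\ap\bu$ or $1$. If $\cut Nd\ltimes^{11}N'$, then $N'=_dN$.
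\end{nota}

\subsection{Reducing infinite sums}

\begin{defi}[transport]
Let $\rho$ map each term in the support of $\Ss$ to a finite sum. We say that $\rho$ is \emph{exact at $t$}, from $\Ss$ to $\Ss'$, if $t$ occurs in only finitely many $\rho(s)$ and
\[ \sum_s\Ss_s\,\rho(s)_t=\Ss'_t. \]
It is a \emph{$\xi$-transport} if it is exact at every $t$ and $s\to_\xi^*\rho(s)$ for all $s$. We write $\Ss\tr_\xi\Ss'$ if there is such a transport.
\end{defi}

We extend $\rho$ by the identity outside the support of $\Ss$, and then linearly. Transports then compose, since all the sums involved in a given coefficient are finite. So $\tr_\xi$ is reflexive and transitive.

The following principle is the only way in which we pass from finite to infinite reductions. When $\xi=r$, its terms are understood to have no ticks.

\begin{lem}[coinduction principle]\label{lem:coind}
Let $\Rr$ be a relation on clocked terms such that, whenever $M\mathrel\Rr N$, one of the following holds:
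\begin{enumerate}
\item $\T(M)\tr_\xi\T(N)$;
\item there is an $M'$ such that $\T(M)\tr_\xi\T(M')$ and $M'\cw\Rr N$.
\end{enumerate}
Then $\T(M)\tr_\xi\T(N)$ whenever $M\mathrel\Rr N$.
\end{lem}

\begin{proof}
We define maps $\rho_{M,N}$ for all pairs in $\Rr$. In case (1), choose any transport. For the other pairs, choose $M'$ and a transport $\sigma$ from $\T(M)$ to $\T(M')$, and set
\[ \rho_{M,N}(s)=\hat\rho(\sigma(s)). \]
Here $\hat\rho$ fixes the terms that do not approximate $M'$. On an approximant of $M'$ it keeps the root and any $\bu$, and it applies to each immediate subterm the map of the corresponding pair in $\Rr$. For instance, if $M'=(P)Q$ and $N=(P')Q'$, then
\[ \hat\rho(\ap p[q_1,\dots,q_n])=\ap{\rho_{P,P'}(p)}[\rho_{Q,Q'}(q_1),\dots,\rho_{Q,Q'}(q_n)]. \]
Since $\sigma$ does not increase sizes, this is a definition by induction on $|s|$, simultaneously for all pairs. The same induction gives $s\to_\xi^*\rho_{M,N}(s)$.

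We prove exactness at $t$ by induction on $|t|$, again for all pairs. It suffices to show that $\hat\rho$ is exact at $t$ from $\T(M')$ to $\T(N)$, and then to compose with $\sigma$. Suppose that $M'=(P)Q$. Then $t$ can occur only if it is an application, say $t=\ap{t_0}[t_1,\dots,t_n]$. If it occurs in the displayed sum, then $t_0$ occurs in $\rho_{P,P'}(p)$ and, after reordering, $t_i$ occurs in $\rho_{Q,Q'}(q_i)$. By induction this leaves finitely many possibilities for $p$ and the $q_i$. By multilinearity, the total coefficient of $t$ is its coefficient in
\[ \ap{\rho_{P,P'}(\T(P))}\,\bigl(\rho_{Q,Q'}(\T(Q))\bigr)^!. \]
This expression is evaluated only at $t_0,\dots,t_n$, so by induction the coefficient is $\T(N)_t$. For $t=\ap\bu[t_1,\dots,t_n]$, omit $t_0$ and multiply by $b$. If $M'$ is an abstraction or starts with a tick, the argument is the same with one subterm, and $\lb$ is fixed. If $M'$ is a leaf, then $M'=N$ and $\hat\rho$ is the identity.
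\end{proof}

In particular $\tr_\xi$ is \emph{contextual}. Indeed, if $\Rr_0$ relates $M$ and $N$ when $\T(M)\tr_\xi\T(N)$, the lemma applies to $\Rr_0\cup\widehat{\Rr_0}$.

\section{Simulating the limit reduction}\label{sec:simul}

The aim of this section is to prove that $M\lm N$ is equivalent to $\T(M)\tr_r\T(N)$. We first simulate finite reductions. We then read $\beta$-reductions back from resource reductions, which gives one implication and also a form of standardisation. The latter shows that a limit reduction can differ from a strongly convergent one only at mute subterms. These are handled by a separate construction, and Lemma~\ref{lem:coind} assembles the pieces.

\subsection{Simulation of the finite reductions}

The first lemma is classical \cite{ER08,Vau19}; we check that the new constructors do not affect it.

\begin{lem}[simulation of the substitution]\label{lem:subst}
For clocked terms $P$ and $Q$,
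\[ \T(P[Q/x])=\sum_{p,\bar q}\T(P)_p\,\T(Q)^!_{\bar q}\;p\ap{\bar q/x}, \]
and each resource term occurs in finitely many of the sums $p\ap{\bar q/x}$.
\end{lem}

\begin{proof}
Suppose that $u$ occurs in $p\ap{[q_1,\dots,q_n]/x}$. Then $|p|+\sum_i|q_i|=|u|+n\leq2|u|$, and the free variables of $p$ and the $q_i$ are $x$ or free in $u$. This gives the finiteness.

Fix $p$ with $n$ occurrences of $x$. The factor $1/n!$ compensates for the $n!$ bijections, so $\sum_{\bar q}\T(Q)^!_{\bar q}\,p\ap{\bar q/x}$ is the result of replacing each occurrence of $x$ with $\T(Q)$ and expanding multilinearly. This replacement commutes with all the constructors and with $(-)^!$, and it sends $\T(x)$ to $\T(Q)$. Hence the two sides have the same coefficient at $u$, by induction on $|u|$ and by cases on the root of $P$.
\end{proof}

\begin{lem}[simulation of the finitary reduction]\label{lem:fin}
If $M\bs N$ then $\T(M)\tr_r\T(N)$. If $M\rt^kN$, there is a transport $\rho$ such that every summand of $\rho(s)$ has size at most $|s|-k$.
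\end{lem}

\begin{proof}
We have
\[ \T((\lambda x.P)Q)=\ap{\lambda x.\T(P)}\T(Q)^!+a\,\ap\lb\T(Q)^!+b\,\ap\bu\T(Q)^!. \]
Every term on the right is a redex. By Lemma~\ref{lem:subst}, contracting all of them is a transport to $\T(P[Q/x])$, and it strictly decreases sizes. The first claim follows by contextuality and transitivity. The second follows because each root step ends with a contraction at the root.
\end{proof}

\subsection{Reading back a reduction}

In the next relation, each tick of a resource term stands for one root step of a $\lambda$-term.

\begin{defi}[read-back]
The relation $M\vdash s$ between terms and resource terms is defined inductively by
\begin{gather*}
\frac{M\rt M'\quad M'\vdash s}{M\vdash\tau s} \qquad
\frac{}{x\vdash x} \qquad
\frac{}{\lambda x.P\vdash\lb} \qquad
\frac{P\vdash p}{\lambda x.P\vdash\lambda x.p}\\[1ex]
\frac{Q\vdash\bar q}{(P)Q\vdash\ap\bu\bar q} \qquad
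\frac{P\vdash p\quad Q\vdash\bar q}{(P)Q\vdash\ap p\bar q}
\end{gather*}
where $Q\vdash\bar q$ means that $Q\vdash q$ for every element $q$ of $\bar q$. The last five rules are called \emph{structural}.
\end{defi}

\begin{lem}[properties of the read-back]\label{lem:read}
Let $M$ be a term and $s\ltimes M$.
\begin{enumerate}
\item If $u$ is a $c$-descendant of $s$, then $M\vdash u$.
\item If $u$ is an $r$-descendant of $s$, then $M\vdash u'$ for some $u'$ with $\varepsilon u'=u$.
\item If $M\vdash u$ and $u$ is affine, then $M\bs M'$ for some $M'$ with $\varepsilon u\ltimes^{11}M'$.
\end{enumerate}
\end{lem}

\begin{proof}
First suppose that $R\vdash p$ and $Q\vdash\bar q$, and let $v$ occur in $p\ap{\bar q/x}$. Then $R[Q/x]\vdash v$, by induction on the derivation of $R\vdash p$. In the case $x\vdash x$ we use $Q\vdash\bar q$, and in the tick rule we use the stability of $\rt$ under substitution.

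(1) The structural rules give $M\vdash s$, so we must show that $\vdash$ is preserved by clocked steps. By induction on the position of the redex, we may assume that it is at the root. If $(P)Q\vdash\ap{\tau^k\lambda x.p}\bar q$, then $P\rt^k\lambda x.R$ with $R\vdash p$, and $Q\vdash\bar q$. Hence $(P)Q\rt R[Q/x]\vdash v$, and so $(P)Q\vdash\tau v$, for every summand $v$ of $p\ap{\bar q/x}$. If $(P)Q\vdash\ap{\tau^k\lb}\bar q$, then $Q\vdash\bar q$, so $(P)Q\vdash\ap\bu\bar q$.

(2) Only the first plain rule produces summands. A step of this kind from $\varepsilon v$ is the erasure of a clocked step from $v$. So $u$ is the erasure of a $c$-descendant of $s$, and (1) applies.

(3) Use induction on the derivation. In an application rule there is at most one premise about each immediate subterm, so the two subterms can be reduced independently.
\end{proof}

\begin{lem}[dichotomy]\label{lem:dich}
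If $M\lm N$, then one of the following holds:
\begin{enumerate}
\item $M\rt^*M'\cw{\lm}N$ for some $M'$;
\item there is an infinite sequence $M=M_0\rt M_1\rt\cdots$ with $M_k\lm N$ for all $k$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof we take $a=b=1$. Write $M_k$ for the $k$-th root reduct of $M$, when it exists. Let $d\geq1$. The affine term $\cut Nd$ approximates a finite reduct of $M$. By Lemma~\ref{lem:fin} it is therefore an $r$-descendant of an approximant of $M$. By Lemma~\ref{lem:read}(2) we have $M\vdash\tau^{k_d}u$ for some $k_d$, where $\varepsilon u=\cut Nd$ and $u$ does not start with a tick. So $M_{k_d}\vdash u$ is derived by a structural rule. Applying Lemma~\ref{lem:read}(3) to its premises gives a term $N_d$ such that
\[ M_{k_d}\cw{\bs}N_d=_dN. \]
If $k_d$ takes some value $k$ infinitely often, then $M_k\cw\lm N$, which is (1). Otherwise $k_d$ tends to infinity. Then every $M_k$ exists and reduces to $N_d$ for all large $d$, which is (2).
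\end{proof}

\subsection{The case of mute terms}

In the second case there need not be any reduction sequence converging to $N$. We produce each approximant of $N$ along a reduction of its own. These reductions can be made to use disjoint parts of $\T(M)$, because root steps consume size.

\begin{lem}[simulation for mute terms]\label{lem:mute}
Suppose that $M=M_0\rt M_1\rt\cdots$ and that $M_k\lm N$ for all $k$. Then $\nf_r(s)=0$ for every $s\ltimes M$, and $\T(M)\tr_r\T(N)$.
\end{lem}

\begin{proof}
Let $\sigma_k$ be the transport from $\T(M)$ to $\T(M_k)$ given by the second part of Lemma~\ref{lem:fin}. If $k\geq|s|$ then $\sigma_k(s)=0$, which proves the first claim.

List the approximants of $N$ without repetition as $t_1,t_2,\dots$. We construct pairwise disjoint finite sets $A_1,A_2,\dots$ of approximants of $M$. Given $A_1,\dots,A_{j-1}$, let $k$ bound the sizes of their elements. Choose a reduction $M_k\bs N'$ with $N'=_{|t_j|}N$. Let $\theta_j$ be $\sigma_k$ followed by a transport from $\T(M_k)$ to $\T(N')$, and let $A_j$ be the set of all $s\ltimes M$ such that $t_j$ occurs in $\theta_j(s)$. This set is finite. Its elements have size greater than $k$, so it is disjoint from the previous ones. Moreover,
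\begin{equation}\label{eq:mass}
\sum_{s\in A_j}\T(M)_s\,\theta_j(s)_{t_j}=\T(N')_{t_j}=\T(N)_{t_j}.
\end{equation}

Set $\rho(s)=\theta_j(s)_{t_j}\cdot t_j$ for $s\in A_j$, and $\rho(s)=0$ if $s$ belongs to no $A_j$. Every summand of $\theta_j(s)$ is a descendant of $s$, and hence reduces to $0$. So we can pass from $\theta_j(s)$ to $\rho(s)$ by reducing the summands other than $t_j$, and $s\to_r^*\rho(s)$ in all cases. The term $t_j$ occurs in $\rho(s)$ only for $s\in A_j$. By \eqref{eq:mass}, $\rho$ is a transport to $\T(N)$.
\end{proof}

\subsection{The characterisation}

We include in the statement the qualitative reduction of \cite{CV23}, where sums are sets. A set $\Ss$ \emph{reduces qualitatively} to $\Ss'$ if $\Ss'=\bigcup_{s\in\Ss}S_s$ for finite sets $S_s$ such that $s\to_r^*S_s$, with the convention $t+t=t$.

\begin{thm}[exact simulation of the limit reduction]\label{thm:main}
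Let $a,b\in\{0,1\}$ and $M,N\in\linf{111}$, and consider the following statements:
\begin{enumerate}
\item $M\lm N$;
\item $\T^{ab}(M)\tr_r\T^{ab}(N)$;
\item the set of approximants of $M$ reduces qualitatively to that of $N$;
\item every approximant of $N$ is an $r$-descendant of an approximant of $M$.
\end{enumerate}
Each statement implies the next. If $N\in\linf{ab1}$, all four are equivalent.
\end{thm}

\begin{proof}
To prove that (1) implies (2), apply Lemma~\ref{lem:coind} to the relation $\lm$. In the first case of Lemma~\ref{lem:dich}, its hypothesis is given by Lemma~\ref{lem:fin}. In the second case, it is given by Lemma~\ref{lem:mute}.

We pass from (2) to (3) by forgetting the coefficients, which are all positive. That (3) implies (4) is immediate.

Suppose (4) and $N\in\linf{ab1}$, and let $d\geq1$. Parts (2) and (3) of Lemma~\ref{lem:read}, applied to $\cut Nd$, give a reduction $M\bs N'$ with $\cut Nd\ltimes^{11}N'$. Then $N'=_dN$, which proves (1).
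\end{proof}

\begin{rem}
For $a=b=0$ the symbol $\bu$ never appears, so the theorem concerns the usual expansion and the usual resource calculus, and it contains \eqref{eq:source}. The condition on $N$ is needed for the converse, since $\lambda x_0.\lambda x_1.\dots$ has no approximant when $a=0$. For $a=b=1$ there is no condition.

The values of an $r$-transport have coefficients in $\mathbb N$. Hence (2) carries over to every commutative semiring in which the positive integers are invertible. The relation used in \cite{CV25} also allows the coefficient of a summand to be split. Over $\mathbb Q_+$ or $\mathbb R_+$ it lies between (2) and (4), so it is characterised too.
\end{rem}

\section{Normalisation and conservativity}\label{sec:norm}

We now draw some consequences of Theorem~\ref{thm:main}, and extend it to $\lambda\bot$-terms.

To apply the previous section to $\lambda\bot$-terms, regard $\bot$ as a variable that is never bound, and then discard the resource terms that contain it. Reduction preserves the free variables of each summand, so a transport restricts to the remaining terms. Thus Lemma~\ref{lem:read} and the implication from (1) to (2) in Theorem~\ref{thm:main} hold for $\lambda\bot$-terms.

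\subsection{B\"ohm and L\'evy-Longo trees}

A \emph{weak head normal form} (\textsc{whnf}) is an abstraction, or a variable other than $\bot$ applied to finitely many arguments. Define $M^\circ$ corecursively as follows. If $M$ has a \textsc{whnf}, reduce to it and continue in its body or its arguments. Otherwise leave $M$ untouched.

The L\'evy-Longo tree $\LLT(M)$ is obtained from $M^\circ$ by replacing the untouched subterms with $\bot$. The B\"ohm tree $\BT(M)$ is obtained from $\LLT(M)$ by collapsing to $\bot$ the maximal chains of abstractions that are infinite or end in $\bot$. We set $\mathrm{Tr}_0=\BT$ and $\mathrm{Tr}_1=\LLT$.

The next statement is known on $\linf{001}$ for $a=0$ and on $\linf{101}$ for $a=1$ \cite{CV23,Cer24,Cer25}. We need it for arbitrary terms.

\begin{cor}[plain commutation]\label{cor:comm}
For every $\lambda\bot$-term $M$, the map $\nf_r$ is a transport from $\T^{ab}(M)$ to $\T^{a0}(\mathrm{Tr}_a(M))$.
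\end{cor}

\begin{proof}
We have $M\lm M^\circ$, so $\T(M)\tr_r\T(M^\circ)$. A normal term for $\to_r$ is an abstraction or a variable applied to monomials. By Lemma~\ref{lem:read}(2), if an approximant of $P$ has a descendant of this shape, then $P$ has a \textsc{whnf}. Hence the approximants of $M^\circ$ that enter an untouched subterm reduce to $0$, and so do those containing $\ap\bu$. The others are normal, and they make up $\T^{a0}(\LLT(M))$. We obtain a transport whose values are normal, so it is $\nf_r$. Finally $\T^{00}(\LLT(M))=\T^{00}(\BT(M))$, because the collapsed chains have no approximant when $a=0$.
\end{proof}

All the coefficients being nonnegative, $\T(M)\tr_r\T(N)$ implies $\nf_r(\T(M))=\nf_r(\T(N))$.

\begin{cor}[weakly convergent reductions]
The relation $\lm$ is transitive. If a $\beta$-reduction sequence of any ordinal length leads from $M$ to $N$ and is continuous at limit ordinals, then $\T(M)\tr_r\T(N)$.
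\end{cor}

\begin{proof}
Transitivity follows from Theorem~\ref{thm:main} with $a=b=1$. The set of all $N$ such that $M\lm N$ is closed by definition. A transfinite induction shows that it contains every term of the sequence.
\end{proof}

The converse of \eqref{eq:source} can fail only in the presence of subterms without \textsc{whnf}.

\begin{cor}[conservativity]
Let $M\in\linf{111}$ and $N\in\linf{ab1}$, and suppose that every subterm of $N$ has a \textsc{whnf}. Then $\T^{ab}(M)\tr_r\T^{ab}(N)$ if and only if $M\bi N$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} we must show that $M\lm N$ implies $M\bi N$ for such $N$. In the second case of Lemma~\ref{lem:dich}, Lemma~\ref{lem:mute} would give $\nf_r(\T^{10}(N))=0$. Then Corollary~\ref{cor:comm} would give $\LLT(N)=\bot$, contrary to the hypothesis. So the first case holds. The hypothesis passes to the subterms of $N$, and we conclude by coinduction.
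\end{proof}

\subsection{The characterisation for terms with \texorpdfstring{$\bot$}{bottom}}

Write $N\sqsubseteq N'$ if $N$ is obtained from $N'$ by replacing some subterms with $\bot$. Call a $\lambda\bot$-term \emph{$ab$-reduced} if its infinite branches have infinite $ab1$-weight and every edge leading to a $\bot$ has weight $1$. B\"ohm trees are $00$-reduced, L\'evy-Longo trees are $10$-reduced, and every $\lambda\bot$-term is $11$-reduced.

For an $ab$-reduced $N\neq\bot$, define $\cut Nd$ as in Notation~\ref{nota:cut}, cutting also at each $\bot$. A term approximated by all the $\cut Nd$ lies above $N$ for $\sqsubseteq$. In particular, $\T^{ab}$ is injective on $ab$-reduced terms.

\begin{thm}[exact simulation with $\bot$]\label{thm:bot}
Let $M$ and $N$ be $\lambda\bot$-terms, with $N$ $ab$-reduced. Then $\T^{ab}(M)\tr_r\T^{ab}(N)$ if and only if both of the following hold:
\begin{enumerate}
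\item there is an $N'$ such that $M\lm N'$ and $N\sqsubseteq N'$;
\item $\mathrm{Tr}_a(M)=\mathrm{Tr}_a(N)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $\T(M)\tr_r\T(N)$. Then (2) follows from Corollary~\ref{cor:comm} and injectivity. If $N=\bot$ then (1) is trivial. Otherwise Lemma~\ref{lem:read} gives finite reducts $N_d$ of $M$ with $\cut Nd\ltimes^{11}N_d$. Their free variables are among those of $M$, so only finitely many labels can appear at each position. Hence a subsequence converges to some $N'$. Then $M\lm N'$, and $N'$ is approximated by every $\cut Nd$, which proves (1).

Conversely, (1) gives $\T(M)\tr_r\T(N')$. Together with (2) and Corollary~\ref{cor:comm}, this yields $\nf_r(\T(N'))=\nf_r(\T(N))$. The difference $\T(N')-\T(N)$ is supported on the approximants of $N'$ that do not approximate $N$, and its coefficients are positive there. Its normal form is $0$, so each of these approximants reduces to $0$. Reducing them and fixing the others is a transport from $\T(N')$ to $\T(N)$.
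\end{proof}

\section{Clocks, strong convergence and Berarducci trees}\label{sec:clock}

The plain reduction loses two pieces of information. It does not count root steps, so it cannot tell $\lm$ from $\bi$. It also erases $\ap\bu\bar t$ even when the function being approximated never becomes an abstraction, so it cannot tell $(\Omega)y$ from $\Omega$. The ticks repair the first defect, and the signed rule repairs the second. Throughout this section, $\T=\T^{11}$.

\subsection{Exact simulation of the infinitary reduction}

A \emph{clocked step} between clocked terms replaces a subterm $(\tau^k\lambda x.P)Q$ with $\tau(P[Q/x])$. If $M$ is a decoration of a term, every $\beta$-step from $\varepsilon M$ is the erasure of a clocked step from $M$, whose result is again a decoration.

\begin{lem}[simulation of a clocked step]\label{lem:cstep}
If there is a clocked step from $M$ to $N$, then $\T(M)\tr_c\T(N)$.
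\end{lem}

\begin{proof}
By contextuality we may assume that $M=(\tau^k\lambda x.P)Q$, so that
\[ \T(M)=\ap{\tau^k\lambda x.\T(P)}\T(Q)^!+\ap{\tau^k\lb}\T(Q)^!+\ap\bu\T(Q)^!. \]
Contract the root redexes in the first two sums, and fix the third. The first sum becomes $\tau\T(P[Q/x])$ by Lemma~\ref{lem:subst}. The second becomes the opposite of the third.
\end{proof}

\begin{thm}[exact simulation of the infinitary reduction]\label{thm:strong}
Let $M,N\in\linf{111}$. Then $M\bi N$ if and only if $\T(M)\tr_c\T(N')$ for some decoration $N'$ of $N$.
\end{thm}

\begin{proof}
For the direct implication, we allow $M$ to be any decoration such that $\varepsilon M\bi N$. Lifting the finite reduction in the definition of $\bi$, choose clocked steps from $M$ to some $\tau^kM'$, where $M'$ does not start with a tick and $\varepsilon M'\cw\bi N$. Let $M'_i$ and $N_i$ be the immediate subterms of $M'$ and $N$. Define corecursively $D(M,N)=\tau^kN''$, where $N''$ has the root of $N$ and the immediate subterms $D(M'_i,N_i)$. This is a decoration of $N$.

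Let $\Rr$ consist of all the pairs $(M,D(M,N))$, together with the corresponding pairs $(\tau^jM',\tau^jN'')$ for $j\leq k$. Pairs of the second kind belong to $\widehat\Rr$. For a pair of the first kind, Lemma~\ref{lem:cstep} gives $\T(M)\tr_c\T(\tau^kM')$. So Lemma~\ref{lem:coind} applies, and $\T(M)\tr_c\T(D(M,N))$.

Conversely, suppose $\T(M)\tr_c\T(N')$. Every approximant of $N'$ is a $c$-descendant of an approximant of $M$. By Lemma~\ref{lem:read}(1),
\begin{equation}\label{eq:all}
M\vdash t\quad\text{for all }t\ltimes N'.
\end{equation}
We show by coinduction that \eqref{eq:all} implies $M\bi\varepsilon N'$, for every term $M$ and every decoration $N'$. Write $N'=\tau^kN''$, where $N''$ does not start with a tick. The term $N''$ has an approximant of the form $x$, $\lb$ or $\ap\bu1$. Since $\rt$ is a function, there is a single $M'$ such that $M\rt^kM'$ and $M'\vdash t$ for all $t\ltimes N''$. These judgements are derived by structural rules, so $M'$ and $N''$ have the same root. Taking $t$ of the form $\lambda x.p$, $\ap p1$ or $\ap\bu[q]$ shows that their corresponding immediate subterms satisfy \eqref{eq:all}. As $M\bs M'$, this completes the coinduction.
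\end{proof}

\subsection{The Commutation theorem for Berarducci trees}

\begin{defi}[Berarducci tree]
For a term $M$, the clocked term $B(M)$ is defined corecursively. If $M\rt M'$, then $B(M)=\tau B(M')$. If $M$ has no root step, then
\[ B(x)=x, \qquad B(\lambda x.P)=\lambda x.B(P), \qquad B((P)Q)=(B(P))B(Q). \]
The \emph{Berarducci tree} $\BeT(M)$ is obtained from $B(M)$ by replacing each maximal infinite chain of ticks with $\bot$ and erasing the other ticks.
\end{defi}

This is the usual Berarducci tree \cite{Ber96,KKSV97}, computed by weak head reduction. The tree $B(M)$ is a variant of the clocked trees of \cite{EHK10} that counts only root steps.

Whether $(P)Q$ has a root step depends on whether $P$ ever becomes an abstraction, and no finite approximant can certify that it does not. The expansion always offers the summands $\ap\bu\bar q$, which assume that it does not. The signed rule withdraws them if it does.

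\begin{exa}
Let $u=\ap\bu1$. The approximants
\[ u, \qquad \ap\lb1, \qquad \ap{\lambda x.u}1, \qquad \ap{\lambda x.\ap x1}[\lb] \]
of $\Omega$ have the clocked normal forms $u$, $-u$, $\tau u$ and $-\tau u$. The pattern continues with $\pm\tau^2u$, and so on. Without ticks, the coefficient of $u$ would be the divergent series $1-1+1-\cdots$.
\end{exa}

To compute normal forms, we isolate the abstractions that an approximant can produce. For plain terms, set $(\lambda x.p)*\bar q=p\ap{\bar q/x}$ and $(\lb)*\bar q=0$. Define a finite sum $\ell(p)$ of plain abstractions, of size at most $|p|$, by induction on $|p|$:
\[ \ell(\lambda x.p)=\lambda x.p, \quad \ell(\lb)=\lb, \quad \ell(x)=\ell(\ap\bu\bar q)=0, \quad \ell(\ap p\bar q)=\ell(\ell(p)*\bar q). \]
Both operations are extended linearly. Let $\kappa(p)$ be the multiplicity of $\lb$ in $\ell(p)$. A \emph{ticked abstraction} is a term $\tau^k\lambda x.s$ or $\tau^k\lb$. Let $\iota$ be the linear map that deletes ticked abstractions and fixes all other terms.

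\begin{lem}[normal form of an application]\label{lem:app}
For plain $p$ and $\bar q$,
\begin{equation}\label{eq:app}
\nf_c(\ap p\bar q)=\ap{\iota\nf_c(p)}\nf_c(\bar q)-\kappa(p)\,\ap\bu\nf_c(\bar q)+\tau\nf_c(\ell(p)*\bar q).
\end{equation}
Moreover, if $\ell(p)\neq0$ then some $c$-descendant of $p$ is a ticked abstraction.
\end{lem}

\begin{proof}
Call \emph{inert} the terms generated by $i\Coloneqq x\mid\ap\bu\bar t\mid\ap i\bar t\mid\tau i$. They are not ticked abstractions, and their descendants are inert. Hence $\nf_c(\ap i\bar q)=\ap{\nf_c(i)}\nf_c(\bar q)$ for inert $i$.

We claim that every plain $p$ reduces to a sum $J+A$, where $J$ is a sum of inert terms, and $A$ is a positive sum of terms $\tau^kv$ with $v$ a plain abstraction, such that $\varepsilon A=\ell(p)$. We use induction on the size. The only nontrivial case is an application $\ap p\bar q$. The claim for $p$ gives
\begin{equation}\label{eq:head}
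\ap p\bar q\ \to_c^*\ \ap J\bar q+\ap A\bar q\ \to_c^*\ \ap J\bar q-\kappa(p)\,\ap\bu\bar q+\tau(\ell(p)*\bar q).
\end{equation}
On the right, the first two sums are inert. The summands of $\ell(p)*\bar q$ are plain and smaller than $\ap p\bar q$, so the induction hypothesis applies to them. This proves the claim, and with it the last assertion of the lemma.

The descendants of a ticked abstraction are ticked abstractions, so $\iota\nf_c(p)=\nf_c(J)$. Normalising \eqref{eq:head} now gives \eqref{eq:app}.
\end{proof}

\begin{lem}[detection of abstractions]\label{lem:ell}
If $P\rt^*\lambda x.R$, then $\ell$ is exact at every term, from $\T(P)$ to $\T(\lambda x.R)$. If $P$ reaches no abstraction by root steps, then $\ell(p)=0$ for all $p\ltimes P$.
\end{lem}

\begin{proof}
We prove the first part by induction on the total number of $\beta$-steps in $P\rt^*\lambda x.R$. If $P$ is an abstraction, $\ell$ is the identity on its approximants. Otherwise $P=(P_1)Q$, where $P_1\rt^*\lambda y.R_1$ and $R_1[Q/y]\rt^*\lambda x.R$, both in fewer steps. The induction hypothesis and Lemma~\ref{lem:subst} give
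\[ \ell(\T(P))=\ell\bigl(\ell(\T(P_1))*\T(Q)^!\bigr)=\ell(\T(R_1[Q/y]))=\T(\lambda x.R), \]
and at each stage a term has finitely many antecedents.

For the second part, suppose that $p\ltimes P$ and $\ell(p)\neq0$. By Lemmas~\ref{lem:app} and~\ref{lem:read}(1), $P\vdash v$ for some ticked abstraction $v$. So $P$ reaches an abstraction by root steps.
\end{proof}

\begin{thm}[Commutation theorem]\label{thm:ber}
For every $M\in\linf{111}$, each resource term occurs in $\nf_c(s)$ for only finitely many $s\ltimes M$, and
\[ \nf_c(\T(M))=\T(B(M)), \qquad\text{hence}\qquad \varepsilon\bigl(\nf_c(\T(M))\bigr)=\T(\BeT(M)). \]
\end{thm}

\begin{proof}
We prove that $\nf_c$ is exact at $t$, from $\T(M)$ to $\T(B(M))$, by induction on $|t|$ and simultaneously for all $M$. If $M$ is a variable this is immediate. If $M=\lambda x.P$, it follows from the induction hypothesis for $P$, since $\nf_c(\lambda x.p)=\lambda x.\nf_c(p)$ and $\lb$ is normal.

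Let $M=(P)Q$, and let $\kappa$ be the coefficient of $\lb$ in $\ell(\T(P))$. We sum \eqref{eq:app} over the approximants $\ap p\bar q$, and add the normal forms of the approximants $\ap\bu\bar q$. This gives
\begin{equation}\label{eq:sum}
\begin{split}
\nf_c(\T(M))={}&\ap{\iota\nf_c(\T(P))}\bigl(\nf_c(\T(Q))\bigr)^!+(1-\kappa)\,\ap\bu\bigl(\nf_c(\T(Q))\bigr)^!\\
&+\tau\nf_c\bigl(\ell(\T(P))*\T(Q)^!\bigr).
\end{split}
\end{equation}
We use this identity only at the coefficient of $t$, where it is justified as follows. By Lemmas~\ref{lem:ell} and~\ref{lem:subst}, the sum $\ell(\T(P))*\T(Q)^!$ is either $0$ or a Taylor expansion, each of whose terms comes from finitely many pairs $(p,\bar q)$. Also, only finitely many $p\ltimes P$ have $\kappa(p)\neq0$. Finally, on the right of \eqref{eq:sum} every $\nf_c$ is evaluated only at terms smaller than $t$. By the induction hypothesis, $t$ therefore comes from finitely many approximants of $M$, and on the right we may replace each $\nf_c(\T(X))$ with $\T(B(X))$.

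Suppose first that $P\rt^*\lambda x.R$. Then $B(P)$ is an abstraction below finitely many ticks, so $\iota\T(B(P))=0$. By Lemma~\ref{lem:ell}, $\kappa=1$ and $\ell(\T(P))*\T(Q)^!=\T(R[Q/x])$. The right-hand side becomes $\tau\T(B(R[Q/x]))$. This is $\T(B(M))$, because $M\rt R[Q/x]$.

Otherwise no approximant of $B(P)$ is a ticked abstraction, so $\iota$ fixes $\T(B(P))$. By Lemma~\ref{lem:ell}, $\ell$ vanishes on $\T(P)$ and $\kappa=0$. The right-hand side becomes
\[ \ap{\T(B(P))}\T(B(Q))^!+\ap\bu\T(B(Q))^!. \]
This is $\T(B(M))$, because $M$ has no root step.

It remains to erase the ticks. An infinite chain of ticks has no approximant, just like $\bot$. Every other node of $\BeT(M)$ carries a fixed number of ticks in $B(M)$. By induction on approximants, $\varepsilon$ is therefore a bijection from the approximants of $B(M)$ to those of $\BeT(M)$, and it preserves coefficients.
\end{proof}

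\subsection{Why one summation is not enough}

Theorem~\ref{thm:ber} sums twice: first over the approximants, and then over the possible numbers of ticks. One would prefer a single summation, as for B\"ohm trees. This is impossible, even on $\linf{001}$ and whatever the target calculus.

\begin{thm}[no one-step commutation]\label{thm:nogo}
Let $E$ be a function from $\linf{001}$ to a separable metric space, and suppose that $E$ is a pointwise limit of a sequence of continuous functions. If $E(M)$ depends only on $\BeT(M)$, then $E(\Omega)=E((\Omega)y)$.
\end{thm}

\begin{proof}
Let $I=\lambda x.x$. For $\alpha\in\{0,1\}^{\mathbb N}$, define terms of $\linf{001}$ corecursively by
\[ P_{0\alpha}=(I)P_\alpha, \qquad P_{1\alpha}=\lambda z.((I)P_\alpha)z, \qquad M_\alpha=(P_\alpha)y. \]
The map $\alpha\mapsto M_\alpha$ is continuous. We have $P_{0\alpha}\rt P_\alpha$, and hence $M_{0^n1\alpha}\rt M_{0\alpha}$ for all $n$.

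If $\alpha$ contains infinitely many $1$'s, then $M_\alpha$ is mute, so $\BeT(M_\alpha)=\bot=\BeT(\Omega)$. Otherwise $M_\alpha\rt^*(P_{0^\omega})y$ and $P_{0^\omega}$ is mute, so $\BeT(M_\alpha)=(\bot)y=\BeT((\Omega)y)$. Thus $\alpha\mapsto E(M_\alpha)$ takes each of the values $E(\Omega)$ and $E((\Omega)y)$ on a dense set.

By Baire's theorem, a pointwise limit of continuous functions from the Cantor space to a separable metric space has a point of continuity \cite[Thm.~24.14]{Kec95}. At such a point the two values must agree.
\end{proof}

\begin{rem}
Consider any expansion with countably many approximants, in which the coefficient of each approximant is determined by a finite part of the term. Suppose that each coefficient of the normal form is the sum of a convergent series indexed by the approximants, with values in the booleans, in $[0,\infty]$ or in $\mathbb R$. The partial sums are continuous functions of the term, so Theorem~\ref{thm:nogo} applies to every coefficient. If the normal form depends only on the Berarducci tree, it therefore identifies $\Omega$ with $(\Omega)y$. This confirms the negative conclusion of \cite{Cer25}, even for coefficients of arbitrary sign.

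With nonnegative coefficients, two successive summations can be merged into one. So Theorem~\ref{thm:ber} needs both its second summation and its negative sign.
\end{rem}

\begin{rem}
Let $\alpha$ contain infinitely many $1$'s and arbitrarily long blocks of $0$'s. Then $M_\alpha\lm M_{0^\omega}$, although these two terms have different Berarducci trees. A calculus that simulates $\lm$ and preserves normal forms thus cannot compute Berarducci trees. This is why we use two reductions.
\end{rem}

\section{Conclusion}

\subsection*{Summary}

The reduction of Taylor expansions is the topological closure of finite $\beta$-reduction, in every infinitary calculus and with or without coefficients (Theorem~\ref{thm:main}). In the presence of $\bot$ one may also discard subterms, as long as the B\"ohm or L\'evy-Longo tree does not change (Theorem~\ref{thm:bot}).

The clocked reduction provides a Taylor approximation for the full calculus $\linf{111}$. Its terms are finite, and it is confluent and terminating. Up to ticks, it simulates exactly the strongly convergent reduction (Theorem~\ref{thm:strong}) and computes Berarducci trees (Theorem~\ref{thm:ber}). A Commutation theorem with a single summation does not exist (Theorem~\ref{thm:nogo}).

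\subsection*{Further work}

The normal form of the ordinary Taylor expansion is closely tied to the relational model. We do not know a denotational counterpart of the signed rule; by Theorem~\ref{thm:nogo}, a model that separates Berarducci trees cannot interpret a term by a single series of its finite approximants. It would also be interesting to know what becomes of Theorem~\ref{thm:main} in nondeterministic and probabilistic calculi. There the root step is no longer a function, and the proof of Lemma~\ref{lem:dich} does not apply as it stands.

\end{document}
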